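\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{MM}{Method of moments}
\theoremstyle{definition}
\newtheorem*{reg}{Class $\mathbf{\Omega}^{*}$}
\numberwithin{equation}{section}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Shrinking Cygan--Kor\'anyi shells: a short proof]{A short proof of the limit theorem for lattice points in 3-dimensional shrinking Cygan--Kor\'anyi spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{E}(x;\omega)$ denote the lattice point discrepancy of the $3$-dimensional Cygan--Kor\'anyi shell with radii $x$ and $x+\omega(x)$, where $\omega(x)\to0$. Gath proved that, for sufficiently regular $\omega$, the normalized discrepancy converges in distribution and in all moments to a moment-determinate law. We give a short, self-contained proof of this theorem. In place of the three original conditions on $\omega'$ and $\omega''$, it uses only a weaker bound on the total variation of $\omega$. As a by-product, we show that the limit is a scale mixture of Gaussians and that it need not be absolutely continuous.
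\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{Introduction}
Let
\[
N(x)=\big|\big\{(a,b,c)\in\mathbb{Z}^{3}:(a^{2}+b^{2})^{2}+c^{2}\leq x^{4}\big\}\big|.
\]
This counts the integer points of the first Heisenberg group whose Cygan--Kor\'anyi norm is at most $x$. Writing $\mathcal{B}=\{u\in\mathbb{R}^{3}:(u_1^2+u_2^2)^2+u_3^2\leq1\}$ for the unit ball, put
\[
\mathcal{E}(x)=N(x)-\vol(\mathcal{B})x^{4},\qquad \Eh(x)=\mathcal{E}(x)/x^{2}.
\]
Garg, Nevo and Taylor \cite{GNT} proved that $\Eh(x)\ll\log x$, and Gath \cite{GathBalls} showed that $\Eh(x)$ has a limiting distribution, which is not Gaussian. For recent pointwise bounds in higher dimensions, see \cite{MY}. Our subject is the following later result, on the difference of two nearby balls.

\begin{thmm}[Gath \cite{GathShells}, Theorem 1]
Suppose that $\omega$ lies in the class $\mathbf{\Omega}$ recalled in \S1.2, and choose $x$ uniformly from $[X,2X]$. Then $x^{-2}\big(\mathcal{E}(x+\omega(x))-\mathcal{E}(x)\big)$, scaled to have mean square $1$, converges in distribution and in all moments as $X\to\infty$. The limit is determined by its moments, which are explicit in terms of $\omega$.
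\end{thmm}

\noindent
This is a Heisenberg counterpart of the theorem of Hughes and Rudnick \cite{HR} on thin Euclidean annuli. We give a simpler proof of it, valid for a larger class of widths. The proof starts from the definition of $N(x)$ and assumes no result of \cite{GathBalls} or \cite{GathShells}.

\subsection{Shrinking shells and their gap widths}
We write $\langle F\rangle=X^{-1}\int_X^{2X}F(x)\,dx$. For a positive function $\omega$, set
\[
\mathcal{E}(x;\omega)=\mathcal{E}(x+\omega(x))-\mathcal{E}(x),\qquad \Eh(x;\omega)=\mathcal{E}(x;\omega)/x^{2},
\]
\[
\sigma^{2}(X;\omega)=\big\langle\Eh(x;\omega)^{2}\big\rangle,\qquad
\mathscr{M}_{j}(X;\omega)=\big\langle(\omega\log\omega)^{j}\big\rangle .
\]
Let $g_j$ be the $j$-th moment of the standard Gaussian law, so that $g_j=j!/(2^{j/2}(j/2)!)$ for even $j$ and $g_j=0$ for odd $j$. It is also the number of partitions of $\{1,\dots,j\}$ into pairs.

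\begin{reg}
A function $\omega\in C^{1}(\mathbb{R}_{>0})$ belongs to $\mathbf{\Omega}^{*}$ if it has the following properties, the estimates being required for large $X$.
\begin{itemize}
\item[\textbf{(i)}] $\omega>0$, and $\omega(x)\to0$ as $x\to\infty$.
\item[\textbf{(ii)}] $\langle|\omega'|\rangle\ll X^{-\eta}$ for some $0<\eta\leq1$.
\item[\textbf{(iii)}] $\mathscr{M}_{2}(X;\omega)\gg_{\epsilon}X^{-\epsilon}$ for every $\epsilon>0$.
\item[\textbf{(iv)}] For every even $j$ the ratio $\mathscr{M}_{j}(X;\omega)/\mathscr{M}_{2}(X;\omega)^{j/2}$ tends to a finite limit $\mathscr{L}_{j}(\omega)$, and $\sum_{j\geq2\text{ even}}\big(g_j\mathscr{L}_{j}(\omega)\big)^{-1/j}=\infty$.
\end{itemize}
\end{reg}

\noindent
Gath's class $\mathbf{\Omega}$ consists of the $\omega\in C^{2}(\mathbb{R}_{>0})$ which satisfy \textbf{(i)}, \textbf{(iii)}, \textbf{(iv)} and, for large $x$ and $X$ and some $\xi>0$,
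\begin{equation}\label{eq:gath}
|\omega'(x)|<\tfrac12,\qquad U_X\max_{[X,2X]}\omega\ll X^{1/2},\qquad V_X\ll X^{1-\xi}.
\end{equation}
Here $U_X$ and $V_X$ are the numbers of zeros of $\omega'$ and $\omega''$ in $[X,2X]$. For such $\omega$, the segment $[X,2X]$ splits into at most $U_X+1$ intervals of monotonicity, so $\int_X^{2X}|\omega'|\leq(U_X+1)\max_{[X,2X]}\omega\ll X^{1/2}$. Thus \textbf{(ii)} holds with $\eta=1/2$, and $\mathbf{\Omega}\subset\mathbf{\Omega}^{*}$.

\subsection{Statement of the main results}

\begin{thm}[Main Theorem]\label{thm:main}
For every $\omega\in\mathbf{\Omega}^{*}$ there is a probability measure $\mu_\omega$ on $\mathbb{R}$ such that
\begin{equation}\label{eq:main}
\lim_{X\to\infty}\frac1X\int_X^{2X}\mathcal{F}\bigg(\frac{\Eh(x;\omega)}{\sigma(X;\omega)}\bigg)dx=\int_{\mathbb{R}}\mathcal{F}\,d\mu_\omega
\end{equation}
whenever $\mathcal{F}$ is a bounded Borel function that is continuous $\mu_\omega$-almost everywhere. In addition:
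\begin{itemize}
\item[\textnormal{\textbf{(A)}}] $\mu_\omega$ is the only probability measure whose $j$-th moment is $g_j\mathscr{L}_j(\omega)$ for all even $j$ and $0$ for all odd $j$. It is symmetric.
\item[\textnormal{\textbf{(B)}}] \eqref{eq:main} remains true if ``bounded'' is replaced by ``of polynomial growth''.
\end{itemize}
\end{thm}

\noindent
The test functions in \cite{GathShells} are piecewise continuous, with no discontinuity at an atom of $\mu_\omega$. They are therefore continuous $\mu_\omega$-almost everywhere, and Theorem \ref{thm:main} contains the whole of \cite[Theorem 1]{GathShells}.

The next statement gives a negative answer to the question in \cite[Remark 4]{GathShells}, which asks whether $\mu_\omega$ is always absolutely continuous.

\begin{cor}\label{cor:mix}
For $\omega\in\mathbf{\Omega}^{*}$, the measure $\mu_\omega$ is the law of a product $WG$ of independent random variables, with $W\geq0$ and $G$ standard Gaussian. It is thus absolutely continuous apart from a possible atom at $0$. There is an $\omega\in\mathbf{\Omega}$ with $\mu_\omega(\{0\})=1/2$.
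\end{cor}

\subsubsection*{\textbf{Proof outline}}
As in \cite{HR} and \cite{GathShells}, we approximate the error term by a short trigonometric sum and compute moments. Three changes shorten the argument.
\begin{itemize}
\item[(1)] All approximation is done for the ball, before $\omega$ appears (\S2.1), and it rests on Poisson summation in the plane. This replaces the contour integration behind the expansion of \cite{GathBalls}, as well as the $\omega$-dependent tail estimate \cite[Lemma 2]{GathShells}. Bessel functions, Vaaler's polynomials and Hilbert's inequality are not needed.
\item[(2)] The diagonal terms are the moments of a sum of independent random variables. One use of the Hausdorff--Young inequality bounds all its higher cumulants (\S2.2). This replaces the analysis of linear relations in \cite[Lemma 4]{GathShells}.
\item[(3)] We keep $\omega$ in the amplitudes, so that the phases are linear in $x$. One integration by parts then removes the off-diagonal terms (\S2.3). The function $\omega''$ never occurs, and $[X,2X]$ is not subdivided as in \cite[Lemmas 2 and 3]{GathShells}.
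\end{itemize}
Theorem \ref{thm:main} then follows from the method of moments (\S3).

Several ingredients are borrowed. The vertical slicing of the ball, and the mean square estimate for the sums $T_h$ below, follow \cite{GathBalls}. The lower bound for sums of square roots is the Liouville-type bound used in \cite{HR}. Grouping frequencies by their square-free part goes back to Heath-Brown \cite{HB}, and random models of this kind appear in \cite{GathBalls} and, for short intervals, in \cite{LY,Leung}. Proving a central limit theorem by cumulants is a classical device.

\subsubsection*{\textbf{Notation and conventions}}
Throughout, $X$ is large, $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(u)e(-u\cdot\xi)\,du$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$. The letters $h,m,n$ denote positive integers. Implied constants may depend on $\omega$, on the orders $j,\ell$ of moments and cumulants, and on an arbitrarily small $\epsilon>0$. The number of points of $\mathbb{Z}^2$ of length $\sqrt m$ is $r(m)$. We freely use $r(m)\ll m^{\epsilon}$ and $\sum_{m\leq y}r(m)\ll y$, together with four classical facts.
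\begin{itemize}
\item[(a)] \emph{Ramanujan's formula} \cite{Wilson}: $\sum_{m\leq y}r(m)^2=4y\log y+O(y)$ for $y\geq1$.
\item[(b)] \emph{Besicovitch's theorem} \cite{Bes}: the square roots of the square-free positive integers are linearly independent over $\mathbb{Q}$.
\item[(c)] \emph{The first derivative test} \cite[Lemma 4.2]{Tit}: if $\phi$ is real, and $\phi'$ is monotone with $|\phi'|\geq\gamma>0$ on a bounded open interval $I$, then $\int_Ie(\phi(x))\,dx\ll1/\gamma$.
\item[(d)] \emph{The Hausdorff--Young inequality} \cite[Ch.~XII]{Zyg}: for $\ell\geq2$, every trigonometric polynomial satisfies $\int_0^1|\sum_ka_ke(k\theta)|^{\ell}d\theta\leq\big(\sum_k|a_k|^{\ell/(\ell-1)}\big)^{\ell-1}$.
\end{itemize}

\section{Power moment estimates}
\noindent
The goal of this section is Proposition \ref{prop:moments}, an asymptotic formula for every moment of $\Eh(x;\omega)$. The function $\omega$ plays no role until \S2.3.

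\subsection{A short Vorono\"{\i}-type expansion for $\Eh(x)$}
Put
\[
S_Y(x)=-\frac{\sqrt2}{\pi}\sum_{m\leq Y}\frac{r(m)}{m}\cos(2\pi\sqrt m\,x),\qquad
\|F\|^2=\frac1X\int_X^{3X}|F(x)|^2dx .
\]

\begin{prop}\label{prop:ball}
Let $1\leq Y\leq X$. Then $\Eh$ and $S_Y$ are $O(\log X)$ on $[X,3X]$, and
\[
\|\Eh-S_Y\|\ll Y^{-1/4}.
\]
\end{prop}

\noindent
The proof uses the Fourier transform of $f(u)=2\max(0,1-|u|^4)^{1/2}$, which is the length of the vertical chord of $\mathcal{B}$ over $u\in\mathbb{R}^2$. Note that $\widehat f(0)=\vol(\mathcal{B})$.

\begin{lemma}\label{lem:fourier}
For $|\xi|\geq1$ we have $\widehat f(\xi)=-\frac{\sqrt2}{\pi}|\xi|^{-2}\cos(2\pi|\xi|)+O(|\xi|^{-3})$.
\end{lemma}

\begin{proof}
Since $f$ is radial, $\widehat f(\xi)=\int_{-1}^1A(s)\cos(2\pi|\xi|s)\,ds$, where $A(s)=\int f(s,t)\,dt$. Substituting $t=v\sqrt{1-s^2}$ gives
\[
A(s)=2(1-s^2)\int_{-1}^1\sqrt{1-v^2}\,\sqrt{1+s^2+(1-s^2)v^2}\,dv .
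\]
So $A$ is even and smooth on $[-1,1]$, with $A(1)=0$ and $A'(1)=-2\sqrt2\,\pi$. Three integrations by parts yield $\widehat f(\xi)=2A'(1)(2\pi|\xi|)^{-2}\cos(2\pi|\xi|)+O(|\xi|^{-3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
\emph{Step 1: Poisson summation.} Let $X\leq x\leq3X$ and $\phi_m(x)=\sqrt{x^4-m^2}$. An interval $[-t,t]$ contains $2t-2\psi(t)$ integers. Counting along vertical lines therefore gives
\[
N(x)=x^2P(0)-2\Psi(x)+O(1),
\]
where
\[
P(v)=\sum_{z\in\mathbb{Z}^2}f\Big(\frac{z+v}{x}\Big),\qquad \Psi(x)=\sum_{m\leq x^2}r(m)\psi(\phi_m(x)).
\]
The function $P$ is $\mathbb{Z}^2$-periodic, with Fourier coefficients $x^2\widehat f(xk)$. For each $v$ it has $O(X^2)$ non-zero terms, and $f$ is H\"older continuous of exponent $1/2$. Hence $P(v)-P(0)\ll X^2|v|^{1/2}$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\rho$ be the Schwartz function on $\mathbb{R}^2$ with $\widehat\rho(\xi)=\chi(|\xi|)$, so that $\int\rho=1$. With $K=X^6$ we get
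\[
P(0)+O(X^{-1})=\int_{\mathbb{R}^2}P(v/K)\rho(v)\,dv=\sum_{k\in\mathbb{Z}^2}\chi(|k|/K)\,x^2\widehat f(xk).
\]
The term $k=0$ is $\vol(\mathcal{B})x^2$. By Lemma \ref{lem:fourier} and the convergence of $\sum_{k\neq0}|k|^{-3}$,
\begin{equation}\label{eq:voronoi}
\Eh(x)=S_Y(x)-\frac{\sqrt2}{\pi}\operatorname{Re}Q(x)-\frac{2\Psi(x)}{x^2}+O(X^{-1}),
\end{equation}
where
\[
Q(x)=\sum_{Y<m\leq4K^2}\chi\Big(\frac{\sqrt m}{K}\Big)\frac{r(m)}{m}\,e(\sqrt m\,x).
\]
Trivially $S_Y,Q\ll\log X$ and $\Psi\ll X^2$, which proves the pointwise bounds. It remains to estimate $\|Q\|$ and $\|\Psi\|$. For both we use the following consequence of $2/\sqrt{mn}\leq1/m+1/n$:
\begin{equation}\label{eq:double}
\sum_{\substack{m,n\leq4K^2\\ m\neq n}}\frac{r(m)r(n)}{\sqrt{mn}\,|m-n|}\ll X^{\epsilon/2}\sum_{m\leq4K^2}\frac1m\sum_{\substack{n\leq4K^2\\ n\neq m}}\frac1{|m-n|}\ll X^{\epsilon}.
\end{equation}

\emph{Step 2: the tail $Q$.} Expand the square and integrate term by term. Since $|\sqrt m-\sqrt n|\geq|m-n|/(2\sqrt{mn})$, the bound \eqref{eq:double} gives
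\[
\|Q\|^2\ll\sum_{m>Y}\frac{r(m)^2}{m^2}+X^{-1+\epsilon}\ll Y^{-1/2}.
\]

\emph{Step 3: the sawtooth sum $\Psi$.} Let $T_h(x)=\sum_{m\leq x^2}r(m)e(h\phi_m(x))$. For $n<m<x^2$ we have
\[
\phi_m'(x)-\phi_n'(x)=\frac{2(m^2-n^2)}{ab(a+b)},\qquad a=\frac{\phi_m(x)}{x},\quad b=\frac{\phi_n(x)}{x}.
\]
Both $a$ and $b$ increase with $x$ and are at most $3X$. So this derivative is monotone and $\gg\sqrt{mn}\,(m-n)/X^3$. Expanding the square and using (c) and \eqref{eq:double}, we obtain
\[
\|T_h\|^2\ll\sum_{m\leq9X^2}r(m)^2+X^{2+\epsilon}\ll X^{2+\epsilon},
\]
uniformly in $h$. Now write $\psi(t)=-\sum_{h\leq X^2}\sin(2\pi ht)/(\pi h)+\delta(t)$. The function $\delta$ has period $1$, and $\int_0^1\delta^2\ll X^{-2}$ by Parseval's identity. As $\phi_m'=2x^3/\phi_m\geq2X$, each $m\leq9X^2$ satisfies
\[
\frac1X\int_{\max(X,\sqrt m)}^{3X}\delta(\phi_m(x))^2dx\leq\frac1{2X^2}\int_0^{9X^2}\delta(t)^2dt\ll X^{-2}.
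\]
By the triangle inequality,
\[
\|\Psi\|\ll\sum_{h\leq X^2}\frac{\|T_h\|}{h}+\frac1X\sum_{m\leq9X^2}r(m)\ll X^{1+\epsilon}.
\]
Thus \eqref{eq:voronoi} gives $\|\Eh-S_Y\|\ll Y^{-1/4}+X^{-1+\epsilon}\ll Y^{-1/4}$.
\end{proof}

\subsection{An auxiliary estimate}
Let $\Lambda=\{\pm\sqrt m:m\leq Y\}$. For real $w$ we have
\begin{equation}\label{eq:increment}
S_Y(x+w)-S_Y(x)=\sum_{\lambda\in\Lambda}c_\lambda(w)e(\lambda x),\qquad
c_\lambda(w)=\frac{r(\lambda^2)}{\sqrt2\,\pi\lambda^2}\big(1-e(\lambda w)\big).
\end{equation}
The constant term in the $j$-th power of this trigonometric sum is
\[
\mathcal{D}_j(w)=\sum_{\substack{\lambda_1,\dots,\lambda_j\in\Lambda\\ \lambda_1+\dots+\lambda_j=0}}c_{\lambda_1}(w)\cdots c_{\lambda_j}(w).
\]

\begin{lemma}\label{lem:diag}
Let $j\geq1$, $Y\geq1$, $0<w\leq1/3$ and $L=|\log w|$. Then
\[
\mathcal{D}_j(w)=32^{j/2}g_j\,(wL)^j+O\big(w^jL^{j-1}+Y^{-1/2}\big).
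\]
\end{lemma}

\begin{proof}
Each $\lambda\in\Lambda$ is uniquely of the form $k\sqrt q$, with $q\geq1$ square-free and $k$ a non-zero integer. Take independent random variables $\theta_q$, uniform on $[0,1]$, and put
\[
Z=\sum_{q\leq Y\text{ square-free}}Z_q,\qquad Z_q=\sum_{0<|k|\leq\sqrt{Y/q}}c_{k\sqrt q}(w)\,e(k\theta_q).
\]
The $Z_q$ are real, bounded, independent and of mean zero. By (b), the expectation of $\prod_ie(k_i\theta_{q_i})$ is $1$ if $\sum_ik_i\sqrt{q_i}=0$, and is $0$ otherwise. Hence $\mathcal{D}_j(w)=\E Z^j$.

Recall that the cumulants of a bounded real random variable $V$ are defined by $\log\E e^{tV}=\sum_{\ell\geq1}\kappa_\ell(V)t^\ell/\ell!$. They are additive over independent summands, and
\begin{equation}\label{eq:cumulant}
\E V^j=\sum_{\Pi}\prod_{B\in\Pi}\kappa_{|B|}(V),
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,j\}$. By induction and H\"older's inequality, \eqref{eq:cumulant} implies $\kappa_\ell(V)\ll\E|V|^\ell$.

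Let $\ell\geq3$. From $|1-e(t)|\leq2\pi|t|$ and $r(m)\ll m^{1/(4\ell)}$ we get
\[
c_{k\sqrt q}(w)\ll w\,q^{-1/2+1/(4\ell)}\,|k|^{-1+1/(2\ell)}.
\]
Since $(1-\frac1{2\ell})\frac{\ell}{\ell-1}>1$, inequality (d) gives $\E|Z_q|^\ell\ll w^\ell q^{-\ell/2+1/4}\leq w^\ell q^{-5/4}$. Summing over $q$, we find that $\kappa_\ell(Z)\ll w^\ell$.

Next, $\kappa_1(Z)=0$ and
\[
\kappa_2(Z)=\sum_{\lambda\in\Lambda}|c_\lambda(w)|^2=\frac4{\pi^2}\sum_{m=1}^\infty\frac{r(m)^2}{m^2}\sin^2(\pi\sqrt m\,w)+O(Y^{-1/2}).
\]
We use $\sin^2t=t^2+O(t^4)$ for $m\leq w^{-2}$, and $\sin^2t\leq1$ for $m>w^{-2}$. By (a) and partial summation, the first term on the right equals
\[
4w^2\sum_{m\leq w^{-2}}\frac{r(m)^2}{m}+O\bigg(w^4\sum_{m\leq w^{-2}}r(m)^2+\sum_{m>w^{-2}}\frac{r(m)^2}{m^2}\bigg)=32(wL)^2+O(w^2L).
\]
As $L\geq1$, we have shown that for every $\ell\geq1$
\[
\kappa_\ell(Z)=32(wL)^2\,\mathbf{1}_{\ell=2}+O\big(w^\ell L^{\ell-1}+Y^{-1/2}\big).
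\]
Insert this into \eqref{eq:cumulant} and multiply out. The $g_j$ partitions into pairs give the main term. Since $wL\leq1$, all other products are $O(w^jL^{j-1}+Y^{-1/2})$.
\end{proof}

\subsection{Moment estimates}

\begin{prop}\label{prop:moments}
Suppose that $\omega\in C^1(\mathbb{R}_{>0})$ satisfies \textnormal{\textbf{(i)}} and \textnormal{\textbf{(ii)}}. For every integer $j\geq1$ there is a $c>0$ such that, as $X\to\infty$,
\[
\big\langle\Eh(x;\omega)^j\big\rangle=\big(32^{j/2}g_j+o(1)\big)\big\langle|\omega\log\omega|^j\big\rangle+O(X^{-c}).
\]
\end{prop}

\begin{proof}
Take $Y=X^{\eta/2^{j+1}}$, and put $R=\Eh-S_Y$ and $D(x)=S_Y(x+\omega(x))-S_Y(x)$.

\emph{Step 1: from the ball to the shell.} For $X\leq x\leq2X$, the pointwise bound in Proposition \ref{prop:ball} gives
\begin{align*}
\Eh(x;\omega)&=\big(1+\omega(x)/x\big)^2\,\Eh(x+\omega(x))-\Eh(x)\\
&=D(x)+R(x+\omega(x))-R(x)+O(X^{-1}\log X).
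\end{align*}
We have $\langle|R|\rangle\leq\|R\|\ll Y^{-1/4}$. For the shifted term, write $1=(1+\omega')-\omega'$ and substitute $y=x+\omega(x)$ in the first part. By \textbf{(ii)},
\[
\big\langle|R(x+\omega(x))|\big\rangle=\frac1X\int_{X+\omega(X)}^{2X+\omega(2X)}|R(y)|\,dy+O\big(\langle|\omega'|\rangle\log X\big)\ll Y^{-1/4}.
\]
(The substitution need not be monotone. The rule holds for continuous integrands by the chain rule, and extends to bounded Borel integrands by bounded convergence.) Both $\Eh(x;\omega)$ and $D(x)$ are $O(\log X)$, so
\begin{equation}\label{eq:step1}
\big\langle\Eh(x;\omega)^j\big\rangle=\langle D^j\rangle+O\big(Y^{-1/4}(\log X)^{j-1}\big).
\end{equation}

\emph{Step 2: the off-diagonal terms.} By \eqref{eq:increment}, $D(x)^j$ is a sum of at most $(2Y)^j$ terms $C(\omega(x))e(\beta x)$, where $C=c_{\lambda_1}\cdots c_{\lambda_j}$ and $\beta=\lambda_1+\dots+\lambda_j$. The terms with $\beta=0$ add up to $\mathcal{D}_j(\omega(x))$.

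Suppose that $\beta\neq0$. Since $r(m)\ll\sqrt m$, the functions $c_\lambda$ and $c_\lambda'$ are uniformly bounded, and hence so are $C$ and $C'$. Integration by parts gives
\[
\big\langle C(\omega(x))e(\beta x)\big\rangle\ll\frac{X^{-1}+\langle|\omega'|\rangle}{|\beta|}\ll\frac{X^{-\eta}}{|\beta|}.
\]
Now $\beta$ is an algebraic integer whose conjugates are among the $2^j$ numbers $\pm\lambda_1\pm\dots\pm\lambda_j$. Each conjugate has modulus at most $j\sqrt Y$, and their product is a non-zero integer. Therefore $|\beta|\geq(j\sqrt Y)^{-2^j}$. As $j+2^{j-1}\leq2^j$, it follows that
\begin{equation}\label{eq:step2}
\langle D^j\rangle-\big\langle\mathcal{D}_j(\omega(x))\big\rangle\ll X^{-\eta}\,Y^{j+2^{j-1}}\leq X^{-\eta/2}.
\end{equation}

Finally, combine \eqref{eq:step1} and \eqref{eq:step2}, and apply Lemma \ref{lem:diag} with $w=\omega(x)$. By \textbf{(i)}, the resulting error $\langle\omega^j|\log\omega|^{j-1}\rangle$ is $o(\langle|\omega\log\omega|^j\rangle)$. All other errors are $O(Y^{-1/5})$.
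\end{proof}

\section{Proof of the main theorem and its corollary}
\noindent
We use the theorem of Fr\'echet and Shohat \cite{FS}, combined with Carleman's criterion \cite{Car}, in the following standard form.

\begin{MM}
Let $\nu_1,\nu_2,\dots$ be probability measures on $\mathbb{R}$ whose $j$-th moments converge to a finite limit $\mathfrak{m}_j$ for every $j\geq1$. If $\sum_{j\geq2\textnormal{ even}}\mathfrak{m}_j^{-1/j}=\infty$, then exactly one probability measure has the moments $\mathfrak{m}_j$, and $\nu_n$ converges weakly to it.
\end{MM}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Abbreviate $\mathscr{M}_j=\mathscr{M}_j(X;\omega)$. The Cauchy--Schwarz inequality and \textbf{(iv)} give $\langle|\omega\log\omega|^j\rangle\leq\mathscr{M}_{2j}^{1/2}\ll\mathscr{M}_2^{j/2}$, while \textbf{(iii)} gives $X^{-c}=o(\mathscr{M}_2^{j/2})$. So Proposition \ref{prop:moments} becomes
\[
\big\langle\Eh(x;\omega)^j\big\rangle=\big(\mathfrak{m}_j+o(1)\big)(32\mathscr{M}_2)^{j/2},
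\]
with $\mathfrak{m}_j=g_j\mathscr{L}_j(\omega)$ for even $j$ and $\mathfrak{m}_j=0$ for odd $j$. The case $j=2$ says that $\sigma^2(X;\omega)\sim32\mathscr{M}_2$. Hence the $j$-th moment of the law $\mu_{X,\omega}$ of $\Eh(x;\omega)/\sigma(X;\omega)$ tends to $\mathfrak{m}_j$.

By \textbf{(iv)}, the method of moments applies along every sequence $X_n\to\infty$. Thus there is a unique probability measure $\mu_\omega$ with moments $\mathfrak{m}_j$, and $\mu_{X,\omega}\to\mu_\omega$ weakly. By the portmanteau theorem, this is \eqref{eq:main}. The reflection of $\mu_\omega$ has the same moments and so equals $\mu_\omega$, which completes \textbf{(A)}.

For \textbf{(B)}, apply \eqref{eq:main} to the truncation $\mathcal{F}_T=\max(-T,\min(\mathcal{F},T))$. We have $|\mathcal{F}-\mathcal{F}_T|\leq\mathcal{F}^2/T$, and $\mathcal{F}^2$ is bounded by a polynomial. So the integrals of $|\mathcal{F}-\mathcal{F}_T|$ against $\mu_\omega$ and $\mu_{X,\omega}$ are $O_{\mathcal{F}}(1/T)$, uniformly for large $X$. Let $X\to\infty$ and then $T\to\infty$.
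\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
For $x$ uniform on $[X,2X]$, put $W_X=|\omega(x)\log\omega(x)|/\mathscr{M}_2^{1/2}$. By \textbf{(iv)}, each moment of $W_X$ stays bounded. So $W_X$ converges in distribution along some sequence $X_n\to\infty$, and any such limit $W$ has $\E W^j=\mathscr{L}_j(\omega)$ for even $j$. If $G$ is an independent standard Gaussian, then $WG$ has the moments $\mathfrak{m}_j$, and its law is $\mu_\omega$ by \textbf{(A)}. Conditioning on $W$ shows that the singular part of $\mu_\omega$ is an atom at $0$ of mass $\mathbb{P}(W=0)$.

For the example, let $p$ be the $C^2$ function of period $1$ that equals $t^3(\frac12-t)^3$ on $[0,\frac12]$ and $0$ on $[\frac12,1]$. Take a positive $\omega\in C^2(\mathbb{R}_{>0})$ with
\[
\omega(x)=\frac{p(u^2)}{u}+\frac1{u^2},\qquad u=\log x,\quad x\geq3 .
\]
Then \textbf{(i)} holds and $\omega'(x)\ll1/x$. Cut $[X,2X]$ at the $O(\log X)$ points where $2u^2$ is an integer. On each piece, $x\omega'(x)$ and $x^2\omega''(x)$ are Laurent polynomials in $u$ of bounded degree. They are non-zero, since their lowest terms are $-2u^{-3}$ and $6u^{-4}$. Hence $U_X,V_X\ll\log X$, and \eqref{eq:gath} holds.

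Since $s\log s$ is bounded on $(0,1]$, we have, uniformly on $[X,2X]$,
\[
|\omega(x)\log\omega(x)|=\frac{\log\log X}{\log X}\big(p(u^2)+o(1)\big).
\]
By (c), $\langle e(hu^2)\rangle\ll1/\log X$ for every $h\geq1$, so $u^2$ becomes equidistributed modulo $1$. Consequently \textbf{(iii)} holds, and the $W_X$ are uniformly bounded and converge in distribution to $W=p(\theta)/(\int_0^1p^2)^{1/2}$, with $\theta$ uniform on $[0,1]$. For even $j$ the limit $\mathscr{L}_j(\omega)=\E W^j$ therefore exists, and $g_j\mathscr{L}_j(\omega)\leq(\sqrt j\,\sup W)^j$, which gives \textbf{(iv)}. Thus $\omega\in\mathbf{\Omega}$, and $\mu_\omega(\{0\})=\mathbb{P}(W=0)=1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{Car} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

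\bibitem{FS} M. Fr\'echet and J. Shohat, \emph{A proof of the generalized second-limit theorem in the theory of probability}, Trans. Amer. Math. Soc. \textbf{33} (1931), 533--543.

\bibitem{GNT} R. Garg, A. Nevo and K. Taylor, \emph{The lattice point counting problem on the Heisenberg groups}, Ann. Inst. Fourier \textbf{65} (2015), 2199--2233.

\bibitem{GathBalls} Y. A. Gath, \emph{Distribution and moments of the error term in the lattice point counting problem for 3-dimensional Cygan--Kor\'anyi balls}, arXiv:2110.10796.

\bibitem{GathShells} Y. A. Gath, \emph{Lattice point counting statistics for 3-dimensional shrinking Cygan--Kor\'anyi spherical shells}, arXiv:2409.04814.

\bibitem{HB} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. \textbf{60} (1992), 389--415.

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{On the distribution of lattice points in thin annuli}, Int. Math. Res. Not. (2004), no.~13, 637--658.

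\bibitem{LY} S. Lester and N. Yesha, \emph{On the distribution of the divisor function and Hecke eigenvalues}, Israel J. Math. \textbf{212} (2016), 443--472.

\bibitem{Leung} S.-K. Leung, \emph{A central limit theorem for coefficients of $L$-functions in short intervals}, arXiv:2405.14834.

\bibitem{MY} S.-C. Mao and S. Yang, \emph{Lattice point counting in Cygan--Kor\'anyi balls on Heisenberg groups}, arXiv:2607.10971.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Wilson} B. M. Wilson, \emph{Proofs of some formulae enunciated by Ramanujan}, Proc. London Math. Soc. (2) \textbf{21} (1923), 235--255.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
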